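\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\END}{\mathrm{END}}

\begin{document}
\title{Hamilton Cycles with Few Inversions in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
List the vertices of a Hamilton cycle $H$ on $\{1,2,\ldots,n\}$ in the order in which they are visited, starting from $1$, and let $\iota(H)$ be the number of inversions of this permutation. We show that, whenever $M/n\to\infty$, the threshold for $G_{n,p}$ to contain a Hamilton cycle with $\iota(H)\le M$ has order $\max\{n/M,\log n/n\}$. This closes a gap left by Frieze and Pegden. More precisely, from the moment the minimum degree reaches two, there is a.a.s.\ a Hamilton cycle with at most $(1+o(1))n/p$ inversions. For $p=o(1)$ at least $(1/e+\eta)n/p$ inversions are needed, where $\eta>0$ is a constant, so the first moment bound is not sharp.
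\end{abstract}

\section{Introduction}
Given a graph $G$ on vertex set $[n]$, we regard a Hamilton cycle $H$ of $G$ as a sequence $(i_1=1,i_2,\ldots,i_n)$. An {\em inversion} of $H$ is a pair $k<\ell$ with $i_k>i_\ell$. We write $\iota(H)$ for the number of inversions, and $\iota(G)$ for the minimum of $\iota(H)$ over the Hamilton cycles of $G$, with $\iota(G)=\infty$ if there are none. Thus $\iota(G)$ measures how closely a Hamilton cycle can follow an order that was prescribed in advance. This paper concerns the case where $G$ is the binomial random graph $G_{n,p}$.

Koml\'os and Szemer\'edi~\cite{KS} proved that $G_{n,p}$ is Hamiltonian {\em asymptotically almost surely} (a.a.s.) if $np-\log n-\log\log n\to\infty$. Bollob\'as~\cite{Bol} and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed that in the random graph process a Hamilton cycle a.a.s.\ appears when the minimum degree becomes two. Cycles that must respect a prescribed order were studied by Robinson and Wormald~\cite{RW} in random regular graphs, and Section~3.6 of~\cite{Bib} surveys the later work.

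The question about inversions was raised by Frieze and Pegden~\cite{FP}. For $M=\Omega(n\log n)$ they proved that a.a.s.\ $\iota(G_{n,p})\le M$ if $p\ge Kn\log n/M$, where $K$ is a large constant, and that a.a.s.\ $\iota(G_{n,p})>M$ if $p\le(1-\e)n/(eM)$. They also used a greedy algorithm to remove the logarithm when $M=O(n^2/\log^2n)$. This left the order of the threshold open for larger $M$, that is, for the sparsest Hamiltonian random graphs. There the greedy approach breaks down. The greedy path gets stuck when about $\log n/p$ vertices remain, and these may account for $(\log n/p)^2$ inversions. We determine the order of the threshold in the whole range, and we show that the constant $1/e$ is not the right one.

\begin{theorem}\label{th1}
There is an absolute constant $\eta>0$ with the following property. Let $\e>0$ be fixed and let $M=M(n)$ satisfy $M/n\to\infty$.
\begin{enumerate}[(a)]
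\item If $p\ge(1+\e)n/M$ and $np-\log n-\log\log n\to\infty$, then a.a.s.\ $\iota(G_{n,p})\le M$.
\item If $p\le(1/e+\eta)n/M$, then a.a.s.\ $\iota(G_{n,p})>M$.
\end{enumerate}
\end{theorem}

Part~(a) comes from a hitting-time statement. Give the pairs $f\in\binom{[n]}2$ independent uniform arrival times $t_f\in[0,1]$, and let $G_p$ consist of the pairs with $t_f\le p$. Then $G_p$ is distributed as $G_{n,p}$. Let
\[
\tau=\min\{p:\ G_p\text{ has minimum degree at least }2\}.
\]
Recall that $n\tau-\log n-\log\log n$ is bounded in probability.

\begin{theorem}\label{th2}
Let $\e>0$ be fixed. Then a.a.s.\ $\iota(G_p)\le(1+\e)n/p$ for all $p\in[\tau,1]$.
\end{theorem}

This implies Theorem~\ref{th1}(a). Together with Theorem~\ref{th1}(b), it shows that the first Hamiltonian graph of the process a.a.s.\ satisfies
\[
\left(\frac1e+\eta-o(1)\right)\frac{n^2}{\log n}\le\iota(G_\tau)\le(1+o(1))\frac{n^2}{\log n}.
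\]

We can also control how far the individual vertices move. The {\em displacement} of the vertex $i_k$ is $|i_k-k|$.

\begin{theorem}\label{th3}
There is a constant $c>0$ such that a.a.s.\ the following holds for all $p\in[\tau,n^{-1/2}]$. The graph $G_p$ has a Hamilton cycle in which, for every $s\ge0$, at most $2ne^{-cs}$ vertices have displacement at least $s/p$.
\end{theorem}

\paragraph{Proof sketch.}
We call an interval of at least $K/p$ vertices a cell. A cell may induce a graph of bounded average degree, which is far from Hamiltonian. In Section~\ref{sec:struc} we show that it nevertheless has a large core, and that the core has a Hamilton cycle through any suitable set of prescribed pairs. Hence any path whose two ends lie in the core can be inserted there. The proof uses P\'osa's rotations~\cite{Posa}. The technique of rotating inside cells and then patching the cells together was used for random geometric graphs by Frieze and P\'erez-Gim\'enez~\cite{FPG}.

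In Section~\ref{sec:build} we prove Theorem~\ref{th2} with a single cell, which consists of the last vertices of $[n]$. The few vertices that are poorly connected to this cell are first covered by short paths. We then run a depth-first search that always prefers the smallest available vertex. This adds backtracking to the greedy algorithm of~\cite{FP}, and we analyze it through its sequence of queries, as in Krivelevich and Sudakov~\cite{KrSu}. All but $o(n/p)$ inversions can be charged to distinct negative queries. In Section~\ref{sec:disp} we prove Theorem~\ref{th3} by dividing the whole vertex set into cells. In Section~\ref{sec:lower} we prove Theorem~\ref{th1}(b) by showing that the permutations which dominate the first moment make too few long jumps to be Hamilton cycles of $G_{n,p}$.

\paragraph{Further remarks and open problems.}
Theorem~\ref{th3} is best possible apart from the constants; see the remark after Lemma~\ref{lonely}. The scale $1/p$ also appears as the mean waiting time for chains in the exchange model of Anderson, Ashlagi, Gamarnik and Kanoria~\cite{AAGK}. In that model new vertices arrive forever, so the path never has to be completed.

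Our bounds on $\iota(G_{n,p})$ differ by a factor smaller than $e$. We do not determine the correct constant, nor do we prove that there is one.

\begin{conjecture}
There is a constant $c^*$ such that $p\,\iota(G_{n,p})/n\to c^*$ in probability whenever $p=o(1)$ and $np-\log n-\log\log n\to\infty$.
\end{conjecture}

\section{Notation and structural properties}\label{sec:struc}
Let $p_0=\log n/n$ and $\delta=10^{-4}$, and let $K$ be a sufficiently large absolute constant. We assume throughout that $n$ is large and that $p\in[p_0,1]$ is deterministic. An event holds {\em with very high probability} (w.v.h.p.) if it fails with probability $o(1/\log n)$, uniformly in $p$. We will often use the following form of the Chernoff bound. If $\xi$ is binomial with mean $\mu\ge20$, then
\begin{equation}\label{bin}
\Pr(\xi<20)\le e^{-\mu}(e\mu/20)^{20}.
\end{equation}

The {\em first neighbors} of a vertex $v$ are the two vertices $u$ for which $t_{uv}$ is smallest. Let $G_p^*$ be obtained from $G_p$ by joining every vertex to its first neighbors. By the definition of $\tau$,
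\begin{equation}\label{star}
G_p^*\subseteq G_{\max\{p,\tau\}}.
\end{equation}
Our cycles will be found in $G_p^*$. By~\eqref{bin} and the Chernoff bound for the upper tail, w.v.h.p.\ all degrees of $G_{2p_0}$ lie between $2$ and $10\log n$. In that case $G_p^*\subseteq G_{2p_0}$ for all $p\le2p_0$.

A {\em cell} is an interval $C\subseteq[n]$ with $|C|\ge\max\{K/p,n^{1/3}\}$. A pair $f\subseteq C$ is a {\em red edge} if $t_f\le p/2$. The next lemma uses the standard device of deleting a maximal set that fails to expand.

\begin{lemma}\label{core}
Let $C$ be a cell of size $m$. With probability at least $1-e^{-m}$ there is a partition $C=X\cup A\cup B$, determined by the red edges, such that the following hold.
\begin{enumerate}[{\bf P1}]
\item Any two disjoint subsets of $C$ of size at least $\delta m$ are joined by a red edge.
\item $|X|<\delta m$ and $|B|\ge0.98m$.
\item Every $S\subseteq A\cup B$ with $|S|\le\delta m$ has at least $7|S|$ red neighbors in $A\setminus S$.
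\end{enumerate}
\end{lemma}
\begin{proof}
Property {\bf P1} fails with probability at most $3^m\exp(-p\delta^2m^2/2)\le e^{-m}$. Suppose that it holds. Let $A_0$ consist of the first $\lfloor m/100\rfloor$ vertices of $C$. For $S\subseteq C$, let $N_0(S)$ be the set of red neighbors of $S$ in $A_0\setminus S$. Let $X$ be a largest subset of $C$, possibly empty, with $|X|\le2\delta m$ and $|N_0(X)|\le7|X|$. If $|X|\ge\delta m$, then {\bf P1} gives $|N_0(X)|\ge|A_0|-3\delta m>14\delta m$, a contradiction. So {\bf P2} holds with $A=A_0\setminus X$ and $B=C\setminus(A_0\cup X)$.

If $S\ne\emptyset$ is as in {\bf P3}, then $|N_0(X\cup S)|>7|X|+7|S|$ by the choice of $X$. Every vertex of $N_0(X\cup S)\setminus N_0(X)$ is a red neighbor of $S$ in $A\setminus S$, and {\bf P3} follows.
\end{proof}

We call $Q=A\cup B$ the {\em core} of the cell. The vertices of $B$ will receive paths from outside, and those of $A$ will serve as pivots for rotations.

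\begin{lemma}\label{thread}
Condition on red edges satisfying {\bf P1}--{\bf P3}, and on any information about the pairs that are not contained in $Q$. Let $Z\subseteq Q$ be such that every vertex of $Q$ has at most five red neighbors in $Z$, and let $Q\setminus Z\subseteq Q'\subseteq Q$. Let $L$ be a set of disjoint pairs of vertices of $Q'\cap(B\cup Z)$, which we call {\em links}. Then, with probability at least $1-e^{-m}$, the graph $G_p[Q']\cup L$ has a Hamilton cycle that contains every link.
\end{lemma}
\begin{proof}
Let $A'=A\setminus Z$, and note that no link meets $A'$. By {\bf P3},
\begin{equation}\label{expand}
\text{every $S\subseteq Q'$ with $|S|\le\delta m$ has at least $2|S|$ red neighbors in $A'\setminus S$.}
\end{equation}
So each component of the red graph on $Q'$ has more than $\delta m$ vertices, and this graph is connected by {\bf P1}.

Let $\Gamma$ be a graph on $Q'$ that contains the red edges and the links, but has no Hamilton cycle through all the links. Call a path {\em proper} if it contains, as an edge, every link that it meets. Let $P$ be a longest proper path of $\Gamma$, with ends $a$ and $b$. By~\eqref{expand}, it has at least three vertices. Given a path $(a,\ldots,y,y',\ldots,x)$ and an edge $xy$ of $\Gamma$ with $y\in A'$ and $y'\ne x$, a {\em rotation} replaces $yy'$ by $xy$ and produces the new end $y'$. The deleted edge is not a link, so a proper path remains proper. Let $\END$ consist of $b$ and all the ends obtained from $P$ by sequences of rotations with $a$ fixed.

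We claim that if $y\in A'\setminus\END$ is adjacent to some $x\in\END$, then $y$ is next to a vertex of $\END$ on $P$. First, $y$ lies on $P$, since otherwise we would have a longer proper path. Every deleted edge has an endpoint in $\END$. So if the claim fails, then $y$ has the same neighbors on every rotated path as it has on $P$. But on a rotated path that ends at $x$, the successor of $y$ either equals $x$ or becomes an end after one more rotation. This contradiction proves the claim.

Since $b$ has only one neighbor on $P$, there are fewer than $2|\END|$ such vertices $y$. Hence $|\END|>\delta m$ by~\eqref{expand}. Repeating the argument with each vertex of $\END$ as the fixed end, we find at least $\delta^2m^2/2$ pairs that are the ends of a longest proper path. We call these pairs {\em boosters}.

A booster closes a cycle that contains every link it meets. If this cycle does not span $Q'$, then some red edge $zz'$ has $z$ on the cycle and $z'$ off it. Delete an edge of the cycle at $z$ that is not a link, append $z'$, and then append the link at $z'$ if there is one. The result is a longer proper path. So the required cycle appears after at most $m$ successive boosters have been added.

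Under our conditioning, the pairs in $Q'$ that are not red belong to $G_p$ independently, each with probability at least $p/2$. We may therefore add edges of $G_p$ in $4m$ independent rounds, offering every pair with probability $p/(8m)$ in each round. While the cycle is missing, a round offers no booster with probability at most $\exp(-K\delta^2/16)$. Failure requires at least $3m$ such rounds, and so has probability at most $2^{4m}\exp(-3mK\delta^2/16)\le e^{-m}$.
\end{proof}

The next lemma provides disjoint points of attachment.

\begin{lemma}\label{hall}
Let $Y$ and $W$ be sets with $|Y|\le|W|/100$. Give each $y\in Y$ a {\em list}, which is an independent uniformly random $20$-subset of $W$. With probability $1-O(|W|^{-12})$ we can choose seven {\em private} elements from each list so that no element is chosen twice.
\end{lemma}
\begin{proof}
Put $w=|W|$. By Hall's theorem, failure implies that for some $k\ge1$ there are $k$ lists inside one set of size $7k$. This has probability at most
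\[
\sum_{1\le k\le w/100}\binom wk\binom w{7k}\left(\frac{7k}w\right)^{20k}
\le\sum_{1\le k\le w/100}\left(7e^8\left(\frac{7k}w\right)^{12}\right)^k=O(w^{-12}).\qedhere
\]
\end{proof}

Finally, we need to know that poorly connected vertices are far apart. We call an event {\em increasing} if it is preserved when arrival times are increased. Having few neighbors in a given set is an example.

\begin{lemma}\label{far}
Condition on the red edges of some disjoint cells, and on the arrival times of a set of pairs determined by these red edges. Suppose that the edges of $G_{2p_0}$ revealed in this way have maximum degree at most $10\log n$. Fix a vertex $v$, and for each $u\ne v$ let $E_u$ be an increasing event of conditional probability at most $\rho$. Then the probability that $E_u$ holds for some $u$ within distance $6$ of $v$ in $G_{2p_0}$ is $O(\rho\log^6n)$.
\end{lemma}
\begin{proof}
The arrival times are still independent, and every vertex has expected degree at most $12\log n$ in $G_{2p_0}$. So the expected number of paths of length at most $6$ that start at $v$ is $O(\log^6n)$. The presence of a given path from $v$ to $u$ is a decreasing event, and by Harris's inequality~\cite{Har} it is negatively correlated with $E_u$. Now sum over the paths.
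\end{proof}

\paragraph{Remark.}
The constructions below expose the arrival times in stages, and they stop and fail if a required choice cannot be made. Properties that involve unexposed times, such as those obtained from Lemma~\ref{far}, serve only to bound the probability of such a failure. We never condition on them.

\section{Hamilton cycle construction}\label{sec:build}
We will prove that, uniformly for $p\in[p_0,1]$,
\begin{equation}\label{goal}
\text{w.v.h.p.}\qquad\iota(G_p^*)\le(1+o(1))n/p.
\end{equation}
This implies Theorem~\ref{th2}. Indeed, a.a.s.\ $\tau\ge p_0$ and the bound in~\eqref{goal} holds at all of the $O(\log n)$ points $p_0(1+\e/2)^j$ in $[p_0,1]$. Given $p\ge\tau$, we apply~\eqref{star} at the largest such point that does not exceed $p$.

Put
\[
\lambda=(np)^{1/3}\ge(\log n)^{1/3},\qquad m=\lceil\lambda/p\rceil=\lceil n/\lambda^2\rceil.
\]
Let $C$ be the cell formed by the last $m$ vertices of $[n]$. We expose its red edges and obtain $X$, $A$, $B$ and $Q$ from Lemma~\ref{core}. Our aim is to cover $[n]\setminus Q$ by the interiors of disjoint paths that start and end in $Q$. One of these paths will be long and nearly sorted.

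\subsection{Bad and ugly vertices}
Given the red edges, the pairs between $[n]\setminus Q$ and $B$ lie in $G_p$ independently, each with probability at least $p/2$. Using independent coins, we color some of these edges {\em green}, so that each pair is green independently with probability exactly $p/2$. A vertex of $[n]\setminus Q$ is {\em good} if it has at least $20$ green edges, and {\em bad} otherwise. For now we reveal only which vertices are good.

By~\eqref{bin}, a vertex is bad with probability at most $e^{-\lambda/3}$. Markov's inequality then shows that w.v.h.p.
\begin{equation}\label{fewbad}
\text{vertex $1$ is good and there are at most $ne^{-\lambda/4}=o(m)$ bad vertices.}
\end{equation}
Let $W$ be the set of good vertices outside $C\cup\{1\}$, so that $|W|=(1-o(1))n$. A bad vertex is {\em ugly} if it has fewer than $20$ neighbors in $W$ in the graph $G_p$.

\begin{lemma}\label{ugly}
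W.v.h.p.\ no ugly vertex is within distance $6$ in $G_p^*$ of vertex $1$ or of another ugly vertex.
\end{lemma}
\begin{proof}
For this calculation, condition on the red edges, the coins and all arrival times between $[n]\setminus Q$ and $B$. The bad vertices are then ugly independently. By~\eqref{bin}, each is ugly with probability at most $e^{-(1-o(1))np}$. If $p\ge2p_0$, then w.v.h.p.\ there are no ugly vertices. If $p<2p_0$, then we apply Lemma~\ref{far} to each bad vertex with $\rho=n^{-2+o(1)}$, and to vertex $1$ with $\rho=n^{-1+o(1)}$.
\end{proof}

We now expose the arrival times of all pairs that contain a bad vertex. Each bad vertex that is not ugly chooses a list of $20$ of its neighbors in $W$ at random. Given the set of ugly vertices, these lists are independent and uniform. So by Lemma~\ref{hall}, w.v.h.p.\ each of these vertices obtains seven private neighbors in $W$.

Let $U$ be the set of first neighbors of ugly vertices. By Lemma~\ref{ugly}, $U$ contains neither vertex $1$ nor an ugly vertex, different ugly vertices have no first neighbor in common, and
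\begin{equation}\label{two}
\text{every vertex has at most two neighbors in $U$ in the graph $G_p^*$.}
\end{equation}
For each ugly vertex $v$ we form the path $(u,v,u')$, where $u$ and $u'$ are its first neighbors. Next consider each bad vertex $z$ that is not ugly. If $z\in U$, then we extend the path that ends at $z$ by a private neighbor of $z$ outside $U$. If $z\notin U$, then we form a new path $(w,z,w')$ from two private neighbors of $z$ outside $U$. These choices are possible by~\eqref{two}.

We obtain a family $\cP$ of disjoint paths in $G_p^*$ that avoid vertex $1$ and have at most $5ne^{-\lambda/4}$ vertices in total. Their interior vertices are exactly the bad vertices. Each end of a path is either good or belongs to $Z=U\cap Q$.

\subsection{The long path}
Let $W'=(W\cup\{1\})\setminus V(\cP)$. Then $|W'|=(1-o(1))n$, and no pair inside $W'$ has been exposed.

\paragraph{Procedure {\tt Search}:}
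Initially a stack holds vertex $1$, and all other vertices of $W'$ are {\em unvisited}. Let $u$ be the top vertex of the stack, and let $v$ be the smallest unvisited vertex for which the query $(u,v)$ has not been made. The query $(u,v)$ asks whether $uv\in G_p$. If the answer is positive, then $v$ is pushed onto the stack and ceases to be unvisited. If there is no such $v$, then $u$ is removed from the stack and {\em discarded}. We repeat this until only $\lceil\delta m\rceil$ unvisited vertices remain or the stack is empty.

\begin{lemma}\label{search}
W.v.h.p.\ {\tt Search} makes at most $(1+n^{-1/4})n/p$ queries, discards fewer than $\delta m$ vertices, and ends with a nonempty stack.
\end{lemma}
\begin{proof}
No pair is queried twice, so the answers may be read from a sequence of independent trials with success probability $p$. Fewer than $n$ answers are positive, and the Chernoff bound gives the first claim.

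Let $k=\lceil\delta m\rceil$. The probability that $G_p$ has two disjoint $k$-sets with no edge between them is at most
\[
\binom nk^2e^{-pk^2}\le\exp\left(k\left(2\log(e\lambda^2/\delta)-\delta\lambda\right)\right)\le e^{-k}.
\]
No edge joins a discarded vertex to an unvisited vertex, so the second claim follows.

If the stack becomes empty, then the discarded vertices form the component of vertex $1$ in $G_p[W']$. By counting spanning trees, the probability that this component has fewer than $\delta m$ vertices is at most
\[
\sum_{1\le j<\delta m}\binom n{j-1}j^{j-2}p^{j-1}e^{-pjn/2}\le\sum_{j\ge1}\left(enp\,e^{-np/2}\right)^j\le n^{-1/2+o(1)}.\qedhere
\]
\end{proof}

Let $P_0$ be the path formed by the final stack. It starts at vertex $1$ and misses at most $2\delta m+1$ vertices of $W'$.

\subsection{Patching and counting}
Consider the family that consists of $P_0$, the paths of $\cP$, and a one-vertex path for each good vertex that is still uncovered. Let $Y$ be the set of good vertices that are ends of these paths. Then $|Y|\le3\delta m+o(m)\le|B|/100$.

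The set $Y$ was determined without looking at the green neighborhoods of the good vertices. So if each vertex of $Y$ chooses $20$ of its green neighbors at random, then the resulting lists are independent and uniform in $B$. By Lemma~\ref{hall} and~\eqref{two}, w.v.h.p.\ each vertex of $Y$ has at least five private neighbors in $B\setminus Z$. We extend every path at each good end by one of these neighbors, using two of them for a one-vertex path.

The extended paths are disjoint, their ends lie in $B\cup Z$, and their interiors partition $[n]\setminus Q$. We replace each path by the link that joins its ends. Inside $Q$ only the red edges have been exposed, so by~\eqref{two} we may apply Lemma~\ref{thread} with $Q'=Q$. Putting the paths back in place of the links gives, w.v.h.p., a Hamilton cycle $H$ of $G_p^*$. We list $H$ from vertex $1$ in the direction of $P_0$.

It remains to count the pairs of vertices $y<x$ such that $x$ precedes $y$ on $H$. At most $2m$ vertices lie outside $P_0$, and they all come after $P_0$. So the number of pairs with $x\notin P_0$ is at most $4m^2=O(n/(\lambda p))$. By~\eqref{fewbad}, the number with $y\in V(\cP)$ is at most $5n^2e^{-\lambda/4}=5\lambda^3e^{-\lambda/4}n/p$. Both quantities are $o(n/p)$. If $x\in P_0$, then $y\notin C$, because $C$ consists of the largest vertices.

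In every remaining pair we have $x\in P_0\setminus\{1\}$ and $y\in W'$. Let $x^-$ be the predecessor of $x$ on $P_0$, and consider the moment just before $x$ was pushed. At that moment the stack consisted of the vertices that precede $x$ on $P_0$, so $y$ was not on the stack.
\begin{itemize}
\item If $y$ was unvisited, then the query $(x^-,y)$ had already been made, since $y<x$, and its answer was negative. We charge the pair to this query.
\item If $y$ had been discarded, then this happened while $x$ was unvisited. So the query $(y,x)$ was made and its answer was negative. We charge the pair to this query.
\end{itemize}
The first entry of the query lies on $P_0$ in the first case and is discarded in the second. In either case the query determines $x$ and $y$. Hence no query is charged twice, and Lemma~\ref{search} gives $\iota(H)\le(1+o(1))n/p$. This proves~\eqref{goal}, and with it Theorem~\ref{th2}.

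\section{Small displacements}\label{sec:disp}
We now prove Theorem~\ref{th3}. By~\eqref{star}, applied at the points $2^jp_0$, it is enough to find the cycle w.v.h.p.\ in $G_p^*$ for a given $p\in[p_0,n^{-1/2}]$.

\subsection{Cells and homes}
Let $m=\lceil K/p\rceil$ and $N=\lfloor(n-1)/m\rfloor\sim np/K$. We divide $\{2,\ldots,n\}$ into consecutive cells $C_1,\ldots,C_N$, each of size between $m$ and $2m$. We expose the red edges, and w.v.h.p.\ Lemma~\ref{core} gives partitions $C_i=X_i\cup A_i\cup B_i$ with cores $Q_i$. Put $X=\bigcup_iX_i$.

A cell $C_i$ is {\em open} to a vertex $v\notin C_i$ if $v$ has at least $20$ neighbors in $B_i$ in the graph $G_p$. By~\eqref{bin}, this fails with probability at most $q=e^{-0.95K}$, independently for different $i$. In this section a vertex of $X$ is {\em ugly} if no cell is open to it. For any other $z\in X_j$, the {\em home} $h(z)$ is the index nearest to $j$ of a cell that is open to $z$, with ties broken to the left. We call $|h(z)-j|$ the {\em range} of $z$, and we say that $z$ {\em passes} each index from $j$ to $h(z)$ inclusive. Let $J=\lfloor\log n/(3K)\rfloor\le N/2$.

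\begin{lemma}\label{homes}
W.v.h.p.\ the following hold.
\begin{enumerate}[{\bf Q1}]
\item Each index is passed by at most $10\delta m$ vertices.
\item For each integer $k\ge0$, at most $nq^k+n^{2/3}$ vertices have range greater than $k$. No range exceeds $\log n$.
\item The vertices $z\in X$ that are not ugly can be given disjoint sets of seven private neighbors in $B_{h(z)}$.
\item There are at most $n^{1/2}$ ugly vertices, and there are none if $p\ge2p_0$. No ugly vertex is within distance $6$ in $G_p^*$ of vertex $1$ or of another ugly vertex. More than $N/2$ cells are open to each first neighbor of an ugly vertex.
\item $G_p$ has a path $(x',x,1,y,y')$ with $y'\in B_1$, $x'\in B_N$, $y\in B_2\cup\cdots\cup B_J$ and $x\in B_{N-J+1}\cup\cdots\cup B_{N-1}$.
\item Any two sets of at least $m/2$ vertices that lie in consecutive cells are joined by an edge of $G_p$.
\end{enumerate}
\end{lemma}
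\begin{proof}
Since $X$ is disjoint from every $B_i$, the outcomes for different vertices of $X$ depend on disjoint sets of pairs, and so they are independent. A given vertex has range greater than $k$ with probability at most $q^k$. Hence the expected number of vertices that pass a given index is at most $2\delta m(1+2/(1-q))\le7\delta m$. The Chernoff--Hoeffding bounds now give {\bf Q1} and the first part of {\bf Q2}, and a union bound gives the second part.

Let each $z\in X$ that is not ugly choose $20$ of its neighbors in $B_{h(z)}$ at random. Given the homes, these lists are independent and uniform. So {\bf Q3} follows from {\bf Q1} and Lemma~\ref{hall}, applied to each cell.

The expected number of ugly vertices is at most $nq^{N-1}$. This is at most $n^{0.1}$ in general, and at most $n^{-0.8}$ if $p\ge2p_0$. For the rest of {\bf Q4} we may assume that $p<2p_0$. Given two vertices $u$ and $v$, ignore the cells that contain them. The remaining cells are open to $u$ and to $v$ independently. The probability that none of them is open to $v$ is at most $q^{N-2}\le n^{-0.9}$. The probability that at most $N/2$ of them are open to $u$ is at most $2^Nq^{N/2-2}\le n^{-0.4}$. We apply Lemma~\ref{far} to each $v\in X$ with $\rho=n^{-1.3}$. It shows that w.v.h.p.\ every other vertex within distance $6$ of an ugly vertex has more than $N/2$ open cells, and in particular is not ugly. Applying Lemma~\ref{far} to vertex $1$ with $\rho=n^{-0.9}$ completes the proof of {\bf Q4}.

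There are at least $0.98m(J-1)$ candidates for $y$. Independently, each of them is adjacent both to $1$ and to a vertex of $B_1$ with probability at least $p/2$. So they all fail with probability $n^{-\Omega(1)}$. The same holds for $x$, which gives {\bf Q5}. Finally, {\bf Q6} fails with probability at most $N2^{4m}e^{-pm^2/4}\le Ne^{-m}$.
\end{proof}

\subsection{Joining the cells}
Let $v$ be ugly, with first neighbors $u$ and $w$. By {\bf Q4}, some cell $C_i$ is open to both $u$ and $w$. So we can form a path $(u',u,v,w,w')$ with distinct ends $u',w'\in B_i$. Let $U$ be the set of vertices on these paths and on the path from {\bf Q5}, and let $U^\circ$ be the set of their interior vertices. By {\bf Q4} the paths are disjoint, and every vertex has at most five neighbors in $U$. Moreover $|U|=o(m)$, since ugly vertices occur only when $m\ge n/\log n$.

By {\bf Q3}, each $z\in X\setminus U$ has two private neighbors $b,b'\in B_{h(z)}\setminus U$, and we form the path $(b,z,b')$. By {\bf Q1}, at least $0.9m$ vertices of each $B_i$ lie on none of the paths formed so far. Using {\bf Q6}, we choose disjoint edges $x_iy_{i+1}$ for $1\le i<N$ among these vertices, with $x_i\in B_i$ and $y_{i+1}\in B_{i+1}$. We also put $y_1=y'$ and $x_N=x'$.

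Inside the cores we have used only the red edges. We apply Lemma~\ref{thread} to each $C_i$ with $Z=U^\circ\cap Q_i$ and $Q'=Q_i\setminus U^\circ$. The links are $x_iy_i$ and the pairs of ends of those paths that have both ends in $B_i$. W.v.h.p.\ all $N$ applications succeed. We delete the link $x_iy_i$ and replace the other links by their paths, which gives a path $P_i$ from $y_i$ to $x_i$. Then
\[
H=(1,y,P_1,P_2,\ldots,P_N,x)
\]
is a Hamilton cycle of $G_p^*$.

Compare the vertex set of $(1,y,P_1,\ldots,P_i)$ with $\{1\}\cup C_1\cup\cdots\cup C_i$. A vertex in their symmetric difference either lies in $U$ or passes $i$. So the two sizes differ by at most $10\delta m+|U|\le m$. It follows that the positions occupied by $P_i$ are within distance $m$ of the interval $C_i$. Hence a vertex of $C_j$ that lies on $P_i$ has displacement at most $2m(|i-j|+2)$. By {\bf Q2}, for each integer $k\ge0$,
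\begin{equation}\label{tail}
\text{at most $nq^k+2n^{2/3}$ vertices have displacement greater than $2m(k+2)$.}
\end{equation}

Furthermore, all displacements are at most $K'\log n/p$ for some constant $K'$. For the vertices outside $U$ this follows from {\bf Q2}, and for the path through vertex $1$ it follows from {\bf Q5}. The other vertices of $U$ exist only if $p<2p_0$, and then $n<2\log n/p$. For $s\le K'\log n$ we have $n^{2/3}\le ne^{-s/(3K')}$. So~\eqref{tail} shows that, for all $s\ge0$, the number of vertices with displacement at least $s/p$ is $O(ne^{-c's})$, where $c'>0$ is a constant. This number is also at most $n$, and so it is at most $2ne^{-cs}$ if $c$ is small enough. This proves Theorem~\ref{th3}.

\section{Lower bound}\label{sec:lower}
By monotonicity, it suffices to prove Theorem~\ref{th1}(b) for $p=(1/e+\eta)n/M=o(1)$. We may assume that $p\ge p_0$, because $G_{p_0}$ is a.a.s.\ not Hamiltonian. Fix a constant $s>0$ and let $D=\lceil s/p\rceil$. A vertex $v$ is {\em lonely} if it has no neighbor $u$ in $G_p$ with $|u-v|\le D$.

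\begin{lemma}\label{lonely}
A.a.s.\ there are at least $e^{-2s}n/2$ lonely vertices.
\end{lemma}
\begin{proof}
A vertex is lonely with probability at least $(1-p)^{2D}=e^{-2s}-o(1)$. The events for $u\ne v$ are independent if $|u-v|>D$, and have covariance $O(p)$ otherwise. So the count has variance $O(n)$, and Chebyshev's inequality applies.
\end{proof}

\paragraph{Remark.}
If a lonely vertex is not last on a Hamilton cycle, then it or its successor has displacement at least $D/2$. So a.a.s.\ every Hamilton cycle has at least $e^{-2s}n/5$ vertices with displacement at least $s/(2p)$. The exponential decay in Theorem~\ref{th3} therefore cannot be improved.

\medskip
For a permutation $\sigma=(i_1,\ldots,i_n)$ of $[n]$, let
\[
a_j=|\{k>j:\ i_k<i_j\}|,\qquad b_j=|\{k<j:\ i_k>i_j\}|,
\]
and put $b_0=a_{n+1}=0$. Note that $i_j=j+a_j-b_j$. Call $\ell\in\{0,\ldots,n\}$ {\em long} if $b_\ell+a_{\ell+1}\ge D$.

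Suppose that $\sigma$ is a Hamilton cycle of $G_p$ and that $i_j$ is lonely, where $1<j<n$. If $i_{j+1}>i_j$, then $i_{j+1}-i_j\ge D+1$, and so $j$ is long. Likewise, if $i_j>i_{j-1}$, then $j-1$ is long. In the remaining case $i_{j-1}-i_{j+1}\ge2D+2$, which gives $a_{j-1}+b_{j+1}\ge2D$, and so $j-2$ or $j+1$ is long. Let $\cS$ be the set of permutations with at least $e^{-2s}n/10$ long indices in $\{0,\ldots,n-1\}$. By Lemma~\ref{lonely}, a.a.s.\ every Hamilton cycle of $G_p$ belongs to $\cS$.

Since $e>2$, we can choose $s$ so large that $\gamma=(2+es)\exp(-es)$ satisfies $4\gamma<e^{-2s}/10$. Let $\theta=\exp(-ep)$, and let $\nu$ be the Mallows distribution~\cite{Mal} on permutations of $[n]$, given by
\[
\nu(\sigma)=\theta^{\iota(\sigma)}/\Xi,\qquad
\Xi=\prod_{j=1}^n\frac{1-\theta^j}{1-\theta}\le(1-\theta)^{-n}.
\]

\begin{lemma}\label{mallows}
$\nu(\cS)\le2\exp(-\gamma^2n/2)$.
\end{lemma}
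\begin{proof}
Let $\beta_v$ be the number of larger values that precede $v$ in $\sigma$, so that $b_j=\beta_{i_j}$. Each of the two inversion tables $(a_j)$ and $(\beta_v)$ has sum $\iota(\sigma)$ and defines a bijection from the permutations to $\prod_{j=1}^n\{0,\ldots,n-j\}$. So under $\nu$ the $a_j$ are independent of one another, and so are the $\beta_v$. Each of these variables is stochastically dominated by a geometric variable $\zeta$ with $\Pr(\zeta\ge k)=\theta^k$.

The values $a_1,\ldots,a_\ell$ determine $i_1,\ldots,i_\ell$, and hence $b_\ell$. Given these values, the index $\ell<n$ is long with probability at most $g(b_\ell)$, where $g(b)=\min\{1,\theta^{D-b}\}$. By the Azuma--Hoeffding inequality, with probability at least $1-\exp(-\gamma^2n/2)$ the number of long indices below $n$ is at most
\[
\gamma n+\sum_{\ell=0}^{n-1}g(b_\ell)\le\gamma n+1+\sum_{v=1}^ng(\beta_v).
\]
Since $g$ is increasing and $pD=s+o(1)$,
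\[
\E\,g(\beta_v)\le\E\,g(\zeta)=\bigl(1+D(1-\theta)\bigr)\theta^D\le\gamma.
\]
By Hoeffding's inequality, $\sum_vg(\beta_v)\le2\gamma n$ with probability at least $1-\exp(-2\gamma^2n)$. When both bounds hold there are at most $3\gamma n+1<e^{-2s}n/10$ long indices below $n$, and so $\sigma\notin\cS$.
\end{proof}

At most $\Xi\,\theta^{-M}\nu(\cS)$ members of $\cS$ have $\iota(\sigma)\le M$, and each is a Hamilton cycle of $G_p$ with probability $p^n$. We have $p/(1-\theta)=1/e+o(1)$ and $epM=(1+e\eta)n$. So the expected number of such cycles is at most
\[
\left(\frac p{1-\theta}\right)^n\exp(epM)\,\nu(\cS)\le\exp\left(\left(e\eta-\frac{\gamma^2}2+o(1)\right)n\right).
\]
This tends to zero for $\eta=\gamma^2/6$, which proves Theorem~\ref{th1}(b).

\end{document}
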